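# Heterogeneous networks are more synchronizable: when and by how much

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dividing the input of each oscillator by its degree greatly improves the synchronizability of heterogeneous random networks. Motter, Zhou, and Kurths suggested that no other weights do better in the thermodynamic limit. Here we prove that better weights exist for every heterogeneous degree distribution with finite mean and minimum degree at least 3, even if no small group of nodes is allowed to drive the network. For minimum degree at least 7, these weights beat the Ramanujan value of the mean degree $\bar k$, which no homogeneous network can do. For large $\bar k$ we find the optimum over all reversible leaderless weights: the eigenratio is $1+(4+o(1))/\sqrt{\Xi\bar k}$, where $\Xi\ge1$ is an explicit functional of the degree distribution. In scale-free networks the optimal eigenratio equals 1 for exponents $2<\gamma<3$ and exceeds 1 for $\gamma>3$.

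## I. Introduction

How easily a network of oscillators synchronizes depends on its wiring and on its weights. For many oscillators this dependence is summarized by the eigenratio $R$ of the coupling matrix, a smaller $R$ being better [1]. With equal weights, a broad degree distribution makes $R$ large [2]. Motter, Zhou, and Kurths [3] proposed to divide the input of node $i$ by $k_i^\beta$ and found $\beta=1$ to be the best exponent. Building on Ref. [4], they estimated that $R$ then drops to about $(1+2/\sqrt{\bar k})/(1-2/\sqrt{\bar k})$, as in a homogeneous network of the same mean degree. They also saw a small further gain from weights proportional to $(k_ik_j)^\theta$, and expected all such gains to vanish in the thermodynamic limit. The same expectation appears in the review [5].

Later work has clarified two points. First, if a leader is allowed, the problem is solved: a directed spanning tree gives $R=1$ [6], but its root then dictates the motion of the whole network. Other schemes use link loads [7], or optimize the weights of a given network numerically [8]. Second, the mean degree estimate fails when the size grows at a fixed degree distribution. Rare regions of minimum degree then force the eigenratio at $\beta=1$ to be at least $R_{\rm Ram}(k_{\min})-o(1)$ [9,10], where

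$$R_{\rm Ram}(d)=\frac{d+2\sqrt{d-1}}{d-2\sqrt{d-1}}\tag{1}$$

is the Ramanujan value. Cohen and Maor [11] proved that some wiring with the given degrees attains the Ramanujan bound of the *mean* degree for $\lambda_2$. Dogon and Maor [10] proved that a typical heterogeneous wiring does not.

In this paper we keep the typical wiring, exclude leaders, and optimize the weights. We show that heterogeneity then becomes an advantage, and we determine this advantage exactly at large mean degree. Our weights are asymmetric, so they do not bear on Spielman's conjecture about symmetric weights [12].

Section II sets up the problem and states the results. The weights are constructed in Sec. III, using a spectral estimate proved in Sec. IV. Section V identifies the optimum, and Sec. VI concludes.

## II. Leaderless synchronization

We define the admissible couplings, state three results, and collect the facts about random networks that their proofs need.

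### A. Model and results

Consider identical oscillators $\dot{\mathbf x}_i=\mathbf F(\mathbf x_i)-\sigma\sum_jG_{ij}\mathbf h(\mathbf x_j)$, $i=1,\dots,N$. The matrix $G$ has zero row sums. For $i\ne j$, $G_{ij}=-A_{ij}\le0$, and $A_{ij}=0$ unless $i$ and $j$ are linked.

The coupling is *reversible* if $\omega_iA_{ij}=\omega_jA_{ji}$ for a positive probability vector $\omega$. We call $\omega_i$ the *influence* of node $i$, since it is the share of $i$ in a perturbation along the synchronized state. Symmetric weights and both families of Ref. [3] are reversible. The eigenvalues are then real, $0=\lambda_1\le\lambda_2\le\dots\le\lambda_N$. If the master stability function is negative on $(\alpha_1,\alpha_2)$, the network can be synchronized when $R=\lambda_N/\lambda_2<\alpha_2/\alpha_1$ [1]. We also use $\rho=(R-1)/(R+1)$.

The network is the configuration model. Node $i$ has $k_i\ge3$ half-links, and all $M=\sum_ik_i$ half-links are paired uniformly at random. The empirical degree distribution converges to $p_k$, and $M/N\to\bar k=\langle k\rangle<\infty$. The least degree with $p_k>0$ is $k_{\min}$. We write $\mathbb E_q$ for the average over independent degrees $k,k'$ drawn from $q_k=kp_k/\bar k$. "With high probability" (whp) refers to $N\to\infty$.

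A sequence of couplings is *leaderless* if for every $\epsilon>0$ there is a $\delta>0$ such that, whp, every set $S$ of at most $\delta N$ nodes has influence $\omega(S)\le\epsilon$. For example, $\beta=1$ gives $\omega_i=k_i/M$ and is leaderless. Let $R_{\rm opt}$ be the infimum of all $R$ such that some leaderless sequence of reversible couplings has eigenratio at most $R$ whp. Let $\rho_{\rm opt}$ be the corresponding value of $\rho$.

**Result 1.** *Put $\varphi_k=\arcsin k^{-1/2}$ and $\Phi=\varphi_k+\varphi_{k'}$. Then*

$$\rho_{\rm opt}\le\frac{\mathbb E_q\tan\Phi}{\mathbb E_q\sec\Phi}.\tag{2}$$

*If $p$ is not concentrated on one degree, then $R_{\rm opt}<R_{\rm Ram}(k_{\min})$. If in addition $k_{\min}\ge7$, then $R_{\rm opt}<R_{\rm Ram}(\bar k)$.*

**Result 2.** *Consider degree distributions with $\bar k\to\infty$ such that $k/\bar k$ converges in law to $X>0$ and $\langle(k/\bar k)^r\rangle$ stays bounded for some $r>2$. Then*

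$$\sqrt{\bar k}\,(R_{\rm opt}-1)\to\frac4{\sqrt\Xi},\qquad \Xi=\sup_{\mu>0}\frac{4\langle(X-\sqrt{\mu X})_+\rangle^2}{\langle(\sqrt{X/\mu}-1)_+\rangle},\tag{3}$$

*where $\mu$ ranges over values with $\Pr(X>\mu)>0$. Moreover $\Xi>1$ unless $X$ is constant.*

**Result 3.** *Let $p_k\sim{\rm const}\cdot k^{-\gamma}$. Then $R_{\rm opt}=1$ for $2<\gamma<3$, and $R_{\rm opt}>1$ for $\gamma>3$.*

### B. Two facts about random networks

The network is connected whp, and it converges locally in probability to a Galton–Watson tree [13, Ch. 4]. The root of this tree has degree law $p$, and all other nodes have degree law $q$. Thus the node average of any bounded function of a finite neighborhood converges to its expectation at the root.

We also need a standard first moment bound. Write $k(S)=\sum_{i\in S}k_i$.

**Lemma 1.** *Let $V_0$ be a deterministic set of nodes such that $k(S)^2\le aM|S|(|S|/N)^\zeta$ for all $S\subseteq V_0$. Suppose that $\zeta\Delta>1$, $\delta<1$, $\Delta\delta\le\bar k/5$, and $e\,\delta^{\zeta\Delta-1}(ea/\Delta)^\Delta<1$. Then whp every $S\subseteq V_0$ with $|S|\le\delta N$ spans at most $\Delta|S|$ links.*

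*Proof.* Let $|S|=n$ and $m=\lfloor\Delta n\rfloor+1$. The probability that $S$ spans at least $m$ links is at most

$$\frac{(k(S)^2/2)^m}{m!\,(M/2)^m}\le\Big[\frac{ea}{\Delta}\Big(\frac nN\Big)^\zeta\Big]^{\Delta n}.$$

There are at most $(eN/n)^n$ such sets. The total probability is therefore at most $\sum_{n\le\delta N}[e(n/N)^{\zeta\Delta-1}(ea/\Delta)^\Delta]^n$, which tends to zero by dominated convergence. ∎

### C. Two benchmarks

Result 1 should be compared with the following bounds, which rest on known arguments.

*Local weights* [9,10]. Suppose that a reversible rule computes $A_{ij}$ from the shape of a bounded neighborhood of the link, as both families of Ref. [3] do. For every $n$, the network whp contains two distant copies of the ball of radius $n$ in the $k_{\min}$-regular tree. Deep inside both, $G$ is the same multiple of the tree Laplacian, whose spectral edges are $k_{\min}\mp2\sqrt{k_{\min}-1}$. Test vectors supported there give $R\ge R_{\rm Ram}(k_{\min})-o(1)$.

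*Homogeneous networks.* Take any network with degrees at most $d$, where $d\ge3$, and any leaderless reversible coupling. We use the Chebyshev argument of Ref. [14]. Put $\xi=(\sqrt R-1)/(\sqrt R+1)$. There is a polynomial of degree $n$ that equals 1 at 0 and is bounded by $2\xi^n$ on $[\lambda_2,\lambda_N]$. Applied to $G$, it has no entries between nodes more than $n$ steps apart. Hence $\omega_i\,\omega(S)\le4\xi^{2n}$, where $S$ is the set of nodes more than $n$ steps from $i$.

Let $i$ have the largest influence, and let $n$ be the largest integer with $3(d-1)^n\omega_i\le1/2$. Then $\omega(S)\ge1/2$ and $n\to\infty$, so $\xi\ge(d-1)^{-1/2}-o(1)$. This is $R\ge R_{\rm Ram}(d)-o(1)$.

Result 1 thus says that $\beta=1$ is never optimal in a heterogeneous network. For $k_{\min}\ge7$, it also says that the network outperforms every homogeneous network of degree at most $\bar k$, however the latter is wired and weighted within our class.

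## III. Enhancement of synchronizability by heterogeneity

We build a nonnegative matrix with a single eigenvalue outside $[-1,1]$, up to vanishing errors, and then turn it into a coupling.

### A. Weighted Bethe Hessian

Choose numbers $c_k\in[0,1)$ that vanish for $k>K$ and satisfy

$$\langle k(k-1)c_k^4\rangle<\bar k.\tag{4}$$

Write $c_i=c_{k_i}$ and $v_i=k_ic_i$. For a link $e=ij$, write $c_e=c_ic_j$. Define a symmetric matrix $W$ and a diagonal matrix $D$ by

$$f^TWf=\sum_{e=ij}\frac{2c_ef_if_j}{1-c_e^2},\qquad f^TDf=\sum_if_i^2+\sum_{e=ij}\frac{c_e^2(f_i^2+f_j^2)}{1-c_e^2}.\tag{5}$$

The matrices $D\mp W$ are weighted Bethe Hessians [15]. Positivity of the unweighted version was used in a related way to bound vector colorings [16].

**Lemma 2.** *For $s=\pm1$ and every $\epsilon>0$, whp*

$$D-sW+\frac sM\,vv^T\succeq-\epsilon I.\tag{6}$$

The proof is given in Sec. IV.

### B. Coupling scheme

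Let $B=D^{-1/2}WD^{-1/2}$. To make it irreducible, add $M^{-2}$ times the adjacency matrix of the network, a perturbation of norm $o(1)$. Call the result $B'$, and let $\Lambda$ and $\psi>0$ be its Perron eigenvalue and unit eigenvector. As for the maximal entropy random walk [17], set

$$A_{ij}=\frac{B'_{ij}\psi_j}{\Lambda\psi_i},\qquad G=I-A.\tag{7}$$

The rows of $A$ sum to 1. The coupling is reversible with $\omega_i=\psi_i^2$, and $G$ is similar to $I-B'/\Lambda$.

Since $D\succeq I$, Lemma 2 puts all eigenvalues of $B'$ other than $\Lambda$ in $[-1-o(1),1+o(1)]$. To bound $\Lambda$, take a finitely supported function $u_k\ge0$ and put $f_i=u_{k_i}$. Local convergence gives $\Lambda\ge f^TWf/f^TDf-o(1)=F-o(1)$, where

$$F=\frac{\bar k\,\mathbb E_q\big[u_ku_{k'}c_kc_{k'}/(1-c_k^2c_{k'}^2)\big]}{\langle u_k^2\rangle+\bar k\,\mathbb E_q\big[u_k^2c_k^2c_{k'}^2/(1-c_k^2c_{k'}^2)\big]}.\tag{8}$$

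If $F>1$, the coupling is leaderless. To see this, put $\tilde v=D^{-1/2}v$, whose entries are bounded. Applying (6) with $s=1$ to $D^{-1/2}\psi$ gives $(\tilde v\cdot\psi)^2\ge(F-1-o(1))M$. By the spectral gap, for each fixed $n$,

$$\Big|\psi-\frac{B^n\tilde v}{\Lambda^n\,\tilde v\cdot\psi}\Big|\le CF^{-n}+o(1).$$

The row sums of $B$ are bounded, so the subtracted vector has entries at most $C_nN^{-1/2}$. Thus $\sqrt{\omega(S)}\le CF^{-n}+C_n\sqrt{|S|/N}+o(1)$ for every $S$, which proves the claim. We conclude that

$$\rho_{\rm opt}\le1/F\quad\text{whenever (4) holds and }F>1.\tag{9}$$

### C. Finite mean degree

To prove Result 1, take $c_k^2=(1-\epsilon)\tan\varphi_k$ and $u_k^2=1/(\sin\varphi_k\cos\varphi_k)$ for $k\le K$, and set both to zero for $k>K$. Since $\tan^2\varphi_k=1/(k-1)$, condition (4) holds.

Let $\epsilon\to0$ and $K\to\infty$ in (8), using dominated convergence. The numerator tends to $\bar k\,\mathbb E_q\sec\Phi$. Since $\langle u_k^2\rangle\to\bar k\,\mathbb E_q\tan\varphi_k$, the addition formula for the tangent shows that the denominator tends to $\bar k\,\mathbb E_q\tan\Phi$. This proves (2).

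The right side of (2) is a weighted mean of $\sin\Phi$, and $\Phi\le2\varphi_{k_{\min}}<\pi/2$. For a heterogeneous distribution it is therefore strictly less than $\sin2\varphi_{k_{\min}}=2\sqrt{k_{\min}-1}/k_{\min}$. This is the first strict inequality.

For the second, let $\Phi_0=2\arcsin\bar k^{-1/2}$. If $k_{\min}\ge7$, then $\varphi_k<\pi/8$, so $\Phi+\Phi_0<\pi/2$. We have the identity

$$\cos\Phi_0-\cos\Phi-\sin\Phi_0(\tan\Phi-\sin\Phi_0\sec\Phi)=\frac{\cos(\Phi+\Phi_0)\,[1-\cos(\Phi-\Phi_0)]}{\cos\Phi},\tag{10}$$

whose right side is then nonnegative. Furthermore,

$$\cos\Phi\ge\cos\Phi\cos(\varphi_k-\varphi_{k'})=1-\frac1k-\frac1{k'},$$

with strict inequality for $k\ne k'$. As $\mathbb E_q[1/k]=1/\bar k$, this gives $\mathbb E_q\cos\Phi>\cos\Phi_0$. Averaging (10) now yields $\mathbb E_q\tan\Phi<\sin\Phi_0\,\mathbb E_q\sec\Phi$. Since $\sin\Phi_0=2\sqrt{\bar k-1}/\bar k$, Result 1 follows.

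### D. Coupling cost

The cost defined in Ref. [3] is $\alpha_1\sum_iG_{ii}/\lambda_2$. For (7) it is at most $N\alpha_1/(1-1/F-o(1))$. For $\beta=1$, the test vectors of Sec. II C show that it is at least $N\alpha_1/(1-\sin2\varphi_{k_{\min}}+o(1))$. Hence, in every heterogeneous network, the new weights are also strictly cheaper.

## IV. Spectrum of the Bethe Hessian

We now prove Lemma 2. For regular networks it is Friedman's theorem [18], and for independent links related estimates follow from the non-backtracking spectrum [19]. We give a direct proof for prescribed degrees. It compares a first moment bound with the entropy of a Gaussian field, in the spirit of Backhausz and Szegedy [20].

Absorb the sign into the links by writing $c_e=sc_ic_j$, and put $H=D-sW$ and $\tilde H=H+svv^T/M$. Links with $c_e\ne0$ form a graph of degree at most $K$, so the absolute row sums of $H$ are bounded.

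The contribution of a link to $f^THf$ is

$$\frac{(f_j-c_ef_i)^2}{1-c_e^2}-f_j^2,$$

and it is symmetric in $i$ and $j$. Hence

$$f^THf\ge\sum_if_i^2-\sum_{e:\,c_e\ne0}\min(f_i^2,f_j^2)=\int_0^\infty\big(|S_t|-e(S_t)\big)\,dt,\tag{11}$$

where $S_t=\{i:f_i^2>t\}$ and $e(S)$ counts the links inside $S$ with $c_e\ne0$. In particular, $H\succeq0$ on a tree.

### A. Gaussian field

We claim that for every $\delta>0$ there is whp a positive definite matrix $\Sigma$ with $\Sigma_{ii}=1$, $\|\Sigma\|\le C_\delta$, and

$$\operatorname{tr}H\Sigma-N-\log\det\Sigma+\sum_e\log(1-c_e^2)\le2\delta N.\tag{12}$$

We first work on the limiting tree, with root $o$. Let $\Gamma_{xy}$ be the product of the $c_e$ along the path from $x$ to $y$. Substitution gives $H\Gamma=I$ entrywise. The expected sum of $\Gamma_{oy}^2$ over one generation is multiplied by $\langle k(k-1)c_k^4\rangle/\bar k<1$ at each further step. So the columns $\Gamma_x$ are almost surely square summable.

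For $Y=(H+\eta)^{-1}$, it follows that

$$Y_{xy}=\Gamma_x^TH^2(H+\eta)^{-1}\Gamma_y\to\Gamma_x^TH\Gamma_y=\Gamma_{xy}\qquad(\eta\downarrow0).$$

The diagonal entries increase to 1, so $|Y_{xy}|\le1$.

The functional $\tau(\cdot)=\mathbb E(\cdot)_{oo}$ is a trace [21]. Replace $c_e$ by $tc_e$ with $0\le t\le1$, which preserves square summability. Then

$$\frac d{dt}\tau\log(H+\eta)=\tau(\dot HY)\ \longrightarrow\ \tau(\dot H\Gamma)=\mathbb E\sum_{e\ni o}\frac{tc_e^2}{1-t^2c_e^2},$$

with bounded convergence as $\eta\downarrow0$. Integrating over $t$ gives

$$\tau\log(H+\eta)\to-\tfrac12\,\mathbb E\sum_{e\ni o}\log(1-c_e^2).\tag{13}$$

On the finite network, put $Y=(|H|+\eta)^{-1}$ and $\Sigma_{ij}=Y_{ij}/\sqrt{Y_{ii}Y_{jj}}$. The norm of $\Sigma$ is at most $(\|H\|+\eta)/\eta$. Continuous functions of $H$ are uniform limits of polynomials, so local convergence applies to their entries.

Let $N\to\infty$ and then $\eta\downarrow0$. We obtain $N^{-1}\operatorname{tr}H\Sigma\to\tau(H\Gamma)=1$ and $N^{-1}\sum_i\log Y_{ii}\to0$. By (13), $N^{-1}\log\det\Sigma$ has the same limit as $N^{-1}\sum_e\log(1-c_e^2)$. A small fixed $\eta$ therefore gives (12).

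### B. First moment

Let

$$\kappa_c(x,y)=(1-c^2)^{-1/2}\exp\Big[-\frac{c^2(x^2+y^2)-2cxy}{2(1-c^2)}\Big]$$

be the density of two standard normal variables with correlation $c$, relative to two independent ones. For independent unit-variance normal variables with means $a$ and $a'$, the expectation of $\kappa_c$ is $e^{caa'}$.

Only finitely many values of $c$ occur. For each, choose a positive symmetric step function $\hat\kappa_c$, with finitely many rectangular cells and $\hat\kappa_0=1$, that has two properties:

- $\hat\kappa_c\le\kappa_c+\delta$ everywhere.
- $\mathbb E\log\hat\kappa_c\ge\mathbb E\log\kappa_c-\delta$ for every pair of unit-variance normal variables with means in $[-1,1]$, whatever their dependence.

For $c\neq0$ it suffices to take the minimum of $\kappa_c$ on each cell of a fine grid in a large square, and the value $\delta$ outside the square. Define

$$\bar\kappa(f)=\frac1{M^2}\sum_{i,j}k_ik_j\,\hat\kappa_{sc_ic_j}(f_i,f_j),\qquad \Psi(f)=\sum_{e=ij}\log\hat\kappa_{c_e}(f_i,f_j)-\frac M2\log\bar\kappa(f).$$

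Fix $f$, and label each half-link at $i$ by $c_i$ and by the grid interval containing $f_i$. The number $n_0$ of labels is independent of $N$. The network is obtained by ordering the half-links at random and pairing consecutive ones.

The resulting label sequence is distributed as an independent sample from the empirical label distribution, conditioned to reproduce that distribution. This event has probability at least $(M+1)^{-n_0}$ [22]. For the unconditioned sample, the expected product of the kernels is $\bar\kappa(f)^{M/2}$. Therefore $\mathbb E\,e^{\Psi(f)}\le(M+1)^{n_0}$.

Integrate over the standard Gaussian measure $\nu$ on $\mathbb R^N$. By Markov's inequality, whp $\log\int e^\Psi d\nu\le\delta N$. On this event, the Gibbs variational inequality gives

$$\mathbb E_f\Psi(f)-\mathrm{KL}(f\,\|\,\nu)\le\delta N\tag{14}$$

for *every* distribution of $f$, including those that depend on the network.

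### C. Bounded vectors

Let $\phi\in[-1,1]^N$ and $0<m\le1$, and take $f$ normal with mean $m\phi$ and covariance $\Sigma$. We have

$$\sum_e\log\kappa_{c_e}(f_i,f_j)=-\tfrac12\sum_e\log(1-c_e^2)-\tfrac12f^T(H-I)f,$$

$$2\,\mathrm{KL}(f\,\|\,\nu)=m^2|\phi|^2-\log\det\Sigma.$$

Hence (12) gives

$$\mathbb E_f\sum_e\log\hat\kappa_{c_e}-\mathrm{KL}(f\,\|\,\nu)\ge-\frac{m^2}2\phi^TH\phi-\delta N-\frac{\delta M}2.\tag{15}$$

Since $\sum_{ij}\Sigma_{ij}^2\le C_\delta^2N$, all but $O(N^{3/2})$ pairs have $|\Sigma_{ij}|\le N^{-1/4}$. Such pairs are within $o(1)$ of independence in total variation. The kernels $\hat\kappa$ are bounded, and they equal 1 if either degree exceeds $K$. Thus, uniformly in $\phi$ and for large $N$,

$$\mathbb E_f\bar\kappa\le\frac1{M^2}\sum_{i,j}k_ik_je^{sm^2c_ic_j\phi_i\phi_j}+2\delta\le1+\frac{sm^2(v\cdot\phi)^2}{M^2}+m^4+2\delta.\tag{16}$$

Insert (15) and (16) into (14), use $\log\bar\kappa\le\bar\kappa-1$, and choose $\delta=m^4$. We find that whp

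$$\phi^T\tilde H\phi\ge-8m^2M\qquad\text{for all }\phi\in[-1,1]^N.\tag{17}$$

Here $m$ is arbitrarily small.

### D. Arbitrary vectors

Fix $\epsilon>0$. Apply Lemma 1 to the nodes of degree at most $K$, with $\zeta=1$, $a=K^2$, and $\Delta=1+\epsilon$. With (11), it gives a $\delta_0>0$ such that whp $f^THf\ge-\epsilon|f|^2$ for all $f$ supported on at most $\delta_0N$ nodes.

Let $|f|^2=N$ and let $L\ge\delta_0^{-1/2}$ be a large integer. For $n=1,\dots,L$, consider the links with $|f_j|\le L^n<|f_i|$, and the sum of $|H_{ij}f_if_j|$ over them. Links with $|f_j|\le|f_i|/L$ contribute at most $CN/L$ to each of these sums. Every other link occurs for at most one $n$. So for some $n$ the sum is at most $2CN/L$.

For this $n$, split $f=f'+f''$, where $f'$ keeps the entries larger than $L^n$ in modulus. The support of $f'$ has at most $N/L^2$ nodes, so $|v\cdot f'|\le KN/L$. Consequently

$$f^T\tilde Hf\ge f'^THf'+f''^T\tilde Hf''-\frac{C'N}L\ge-\epsilon N-8L^{2L}m^2M-\frac{C'N}L.$$

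Taking $L$ large and then $m$ small proves Lemma 2. ∎

## V. What are the most synchronizable weights?

We prove matching upper and lower bounds at large mean degree, and then apply them to scale-free networks.

### A. Variational problem

For functions $b(X)\ge0$ with $0<\langle b\rangle<\infty$, define

$$J(b)=\frac{4\,\langle Xb/(1+b)\rangle^2}{\langle b\rangle}.\tag{18}$$

The function $b=(\sqrt{X/\mu}-1)_+$ maximizes $Xb/(1+b)-\mu b$ pointwise, and its mean takes every positive value as $\mu$ varies. Hence $\sup_bJ(b)$ is the number $\Xi$ of (3).

Since $\langle X\rangle=1$, we have $J(1)=1$. For a bounded, strictly increasing function $\chi(X)$, the derivative of $J(1+\epsilon\chi)$ at $\epsilon=0$ is $\langle X\chi\rangle-\langle\chi\rangle$. This is positive unless $X$ is constant, which proves the last claim of Result 2. Also $\Xi\le\langle X^2\rangle$, by $b/(1+b)\le\sqrt b/2$ and the Cauchy–Schwarz inequality.

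Both bounds use the following rescaling. Let $y(X)\ge0$ be a nonzero step function whose steps have positive probability. For $t>\max y$ put $b_t=y/(t-y)$. Then

$$J(b_t)=\frac{4\langle Xy\rangle^2}{t^2\langle b_t\rangle},\qquad\frac d{dt}\big(t^2\langle b_t\rangle\big)=t\,\langle b_t-b_t^2\rangle.\tag{19}$$

The function $t^2\langle b_t\rangle$ is strictly convex and diverges at both ends of its range. So $J(b_t)$ is largest at a unique $t_*$. There $\langle b_t^2\rangle=\langle b_t\rangle$, while $\langle b_t^2\rangle<\langle b_t\rangle$ for $t>t_*$.

### B. Upper bound

Given a finitely supported $b_k\ge0$ with $\langle b^2\rangle<\langle b\rangle$, set

$$c_k^2=\frac{b_k}k\sqrt{\frac{\bar k}{\langle b\rangle}},\qquad u_k=\frac{kc_k}{1+b_k}.\tag{20}$$

Then (4) holds, and $kc_k^2\,\mathbb E_q[c_{k'}^2]=b_k$. If $c_{\max}=\max_kc_k<1$, substitution in (8) gives

$$F\ge(1-c_{\max}^4)\,\frac{\langle kb/(1+b)\rangle}{\sqrt{\bar k\langle b\rangle}}.\tag{21}$$

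Choose a step function $b(X)$ with $J(b)$ close to $\Xi$, with compact support in $(0,\infty)$, and with no jump at an atom of $X$. It equals $b_1$ for $y=b/(1+b)$. Replacing it by $b_t$ with $t$ slightly above $t_*$, we may assume $\langle b^2\rangle<\langle b\rangle$.

Put $b_k=b(k/\bar k)$. Then $c_{\max}\to0$ as $\bar k\to\infty$, and (9) and (21) give $\limsup\sqrt{\bar k}\,\rho_{\rm opt}\le2/\sqrt\Xi$. This half of Result 2 does not need the moment of order $r$.

The trial vector (20) also suggests the physical form of the optimum. It corresponds to input weights $A_{ij}\propto c_ju_j\propto(1-\sqrt{\mu\bar k/k_j})_+$. Better connected neighbors are favored, but the preference saturates for hubs.

### C. Test vectors

Consider any leaderless reversible coupling, scaled so that its nonzero eigenvalues lie in $[1-\rho,1+\rho]$. Put $Q=\operatorname{diag}(\omega)(I-G)$, $\omega(f)=\sum_i\omega_if_i$, and $\|f\|^2=\omega(f^2)$. The matrix $Q$ is symmetric, its off-diagonal entries are nonnegative, and

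$$|f^TQf'-\omega(f)\,\omega(f')|\le\rho\|f\|\|f'\|.\tag{22}$$

In particular $|Q_{ii}|\le\rho\omega_i+\omega_i^2$. Since $\max_i\omega_i=o(1)$, we obtain

$$\sum_{i\ne j}Q_{ij}f_if'_j\ge\omega(f)\,\omega(f')-(2\rho+o(1))\|f\|\|f'\|.\tag{23}$$

The next lemma uses the non-backtracking walk vectors of Srivastava and Trevisan [23], in the form given by Banks and Trevisan [16].

**Lemma 3.** *Let $U$ be a set of nodes of degree at most $K$. For ordered pairs of distinct neighbors in $U$, let $\varphi_{ij}\in[0,\pi/2)$ satisfy $\sum_j\sin^2\varphi_{ij}\le1$. For any $\ell$ supported on $U$ with $0\le\ell_i\le L$,*

$$\sum_{i\ne j}Q_{ij}\ell_i\ell_j\sin(\varphi_{ij}+\varphi_{ji})\le\rho\|\ell\|^2+o(1).\tag{24}$$

*The error is uniform for fixed $K$ and $L$.*

*Proof.* Fix $n$, and remove from $U$ the nodes on cycles of length at most $2n+1$. There are $o(N)$ of them, so their influence is $o(1)$. Because $\sum_{j\ne i}Q_{ij}=\omega_iG_{ii}\le2\omega_i$, the left side of (24) changes by $o(1)$.

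Put $t_{ij}=\sin^2\varphi_{ij}$. Attach to each node a fictitious infinite ray that takes the unused weight $1-\sum_jt_{ij}$. Along the ray, forward weights are 1 and backward weights are 0. Define a non-backtracking walk whose first step goes from $i$ to $j$ with probability $t_{ij}$. After a step $i\to j$, it moves to $l\ne i$ with probability $t_{jl}/(1-t_{ji})$. Let $P_i^m$ be its law after $m$ steps from $i$. The vectors

$$h_i^\pm(x)=n^{-1/2}\sum_{m=1}^n(\pm1)^m\sqrt{P_i^m(x)}$$

have unit Euclidean norm.

Let $i$ and $j$ be neighbors, and let $x$ lie on the side of $j$, at distance $m$ from $j$, with $1\le m<n$. Then $P_i^{m+1}(x)=t_{ij}P_j^m(x)/(1-t_{ji})$, and these $x$ carry total probability $1-t_{ji}$ under $P_j^m$. Each such layer contributes $\pm n^{-1}\sin\varphi_{ij}\cos\varphi_{ji}$ to the inner product. Adding the two sides gives

$$h_i^\pm\cdot h_j^\pm=\pm(1-1/n)\sin(\varphi_{ij}+\varphi_{ji}).$$

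Apply (22) with $f_i=f'_i=\ell_ih_i^\pm(x)$ and sum over $x$. For each $x$, at most $K^{n+1}$ entries of $f$ are nonzero. So the terms $\omega(f)^2$ add up to at most $K^{n+1}\max_i\omega_i\,\|\ell\|^2=o(1)$. Subtracting the estimates for the two signs cancels the diagonal of $Q$ and gives (24) with a factor $1-1/n$ on the left. Finally let $n\to\infty$. ∎

Lemma 3 limits the influence of sparse sets. Suppose that every $S\subseteq U$ spans at most $\Delta|S|$ links, for an integer $\Delta\ge2$. The links in $U$ can then be oriented with all out-degrees at most $\Delta$ [24]. Take $\sin^2\varphi_{ij}=1/\Delta$ along the orientation, $\varphi_{ij}=0$ against it, and $\ell=1$ on $U$. Combining (23) and (24) gives

$$\omega(U)\le\rho\,(2+\sqrt\Delta)+o(1).\tag{25}$$

### D. Lower bound

Since $\Xi\ge1$, we may assume $\rho\le2/\sqrt{\bar k}$. Fix $0<\epsilon<1/4$. We choose the remaining parameters in the order $\delta$, degree classes, $\bar k$, $K$, $N$.

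*Small sets.* Let $V_0$ be the set of nodes of degree at most $K$. By Hölder's inequality and the moment assumption, the bound on $k(S)$ in Lemma 1 holds with $\zeta=1-2/r$ and $a=a_0\bar k$. The constant $a_0$ is independent of $\bar k$ and $K$.

Take $\Delta=\lceil\epsilon^2\bar k/9\rceil$, and take $\delta<1$ with $9ea_0\delta^\zeta/\epsilon^2\le1/2$. For large $\bar k$, Lemma 1 and (25) show that every subset of $V_0$ with at most $\delta N$ nodes has influence at most $\epsilon$. As the coupling is leaderless, we can choose $K$ so that $\omega(V_0)\ge1-\epsilon$ whp. Thus every set of at most $\delta N$ nodes has influence at most $2\epsilon$.

*Degree classes.* Choose finitely many disjoint intervals $I_g\subset(0,\infty)$ whose endpoints are not atoms of $X$ and have ratio at most $1+\epsilon$. We require $P_g=\Pr(X\in I_g)>0$ and $\sum_gP_g>1-\delta/2$. Let $x_g$ be the right endpoint of $I_g$.

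A node belongs to class $g$ if $k_i/\bar k\in I_g$. Call it *typical* if, for every $g'$, it has at most $(1+\epsilon)\bar k\,x_gP_{g'}x_{g'}$ neighbors in class $g'$. On the limiting tree this count is binomial, with mean asymptotically at most $\bar k\,x_gP_{g'}x_{g'}$. So for large $\bar k$, whp all but $\delta N$ nodes are typical.

Let $U$ be the set of typical nodes, and let $\omega_g$ be the total influence of those in class $g$. Then $\sum_g\omega_g\ge1-2\epsilon$.

*Choice of angles.* Define $y=\omega_g/(P_gx_g)$ on $I_g$ and $y=0$ elsewhere. Take $t=t_*$ and $b=b_t$ from Sec. V A, so that $\langle b^2\rangle=\langle b\rangle$. This identity implies $\langle b\rangle\le1$ and $b/\sqrt{\langle b\rangle}\le P_g^{-1/2}$ on $I_g$. Write $x_i$ and $b_i$ for the values of $x_g$ and $b$ on the class of $i$. On $U$, set

$$\ell_i=\frac{1+b_i}{\sqrt{x_i}},\qquad\sin\varphi_{ij}=\frac{b_j}{\sqrt{(1+\epsilon)\bar k\langle b\rangle x_ix_j}}.\tag{26}$$

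Typicality gives $\sum_j\sin^2\varphi_{ij}\le\langle b^2\rangle/\langle b\rangle=1$. All angles are $O(\bar k^{-1/2})$, and $\ell$ is bounded above and below on $U$, with constants that depend only on the classes. Lemma 3 therefore yields

$$\rho\|\ell\|^2+o(1)\ge\frac{2-O(1/\bar k)}{\sqrt{(1+\epsilon)\bar k}}\sum_{i\ne j}Q_{ij}f_if'_j,\qquad f_i=\frac{\ell_i}{\sqrt{x_i}},\quad f'_i=\frac{\ell_ib_i}{\sqrt{\langle b\rangle x_i}}.$$

From $y(1+b)=tb$ we compute

$$\|\ell\|^2=2t\langle b\rangle,\qquad\omega(f)=t\langle b\rangle,\qquad\omega(f')=t\sqrt{\langle b\rangle}.$$

The norms of $f$ and $f'$ are $O(\|\ell\|)$. Inserting (23), we obtain

$$\rho\sqrt{(1+\epsilon)\bar k}\ge\big(1-O(1/\bar k)\big)\,t\sqrt{\langle b\rangle}-O(\bar k^{-1/2})-o(1).\tag{27}$$

On the other hand, $J(b)\le\Xi$ gives

$$1-2\epsilon\le\sum_g\omega_g\le(1+\epsilon)\,t\,\Big\langle\frac{Xb}{1+b}\Big\rangle\le\frac{1+\epsilon}2\,t\sqrt{\Xi\langle b\rangle}.\tag{28}$$

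Combine (27) and (28), and let $N\to\infty$, then $\bar k\to\infty$, then $\epsilon\to0$. This gives $\liminf\sqrt{\bar k}\,\rho_{\rm opt}\ge2/\sqrt\Xi$. Since $R-1=2\rho/(1-\rho)$, Result 2 follows.

### E. Scale-free networks

We first prove Result 3. For $2<\gamma<3$, take $b_k=1/2$ for $K\le2k\le2K$ and $b_k=0$ otherwise. Then $\langle b\rangle\asymp K^{1-\gamma}$, $\langle kb/(1+b)\rangle\asymp K^{2-\gamma}$, and $c_{\max}^2\asymp K^{(\gamma-3)/2}$. Equations (9) and (21) give $\rho_{\rm opt}=O(K^{(\gamma-3)/2})$. Letting $K\to\infty$ proves $R_{\rm opt}=1$.

For $\gamma>3$, a moment of order $r>2$ is finite. Lemma 1 then applies to the nodes of degree at most $K$, with an integer $\Delta\ge2$ and a $\delta>0$ that are independent of $K$. Choose $K_0$ so that fewer than $\delta N$ nodes have degree above $K_0$. Choose $K$ so that the nodes of degree at most $K$ have influence at least $1/2$. Applying (25) to the sets $\{k_i\le K_0\}$ and $\{K_0<k_i\le K\}$ gives

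$$\rho_{\rm opt}\ge\frac1{2\,(4+\sqrt{K_0}+\sqrt\Delta)}>0.$$

For $\gamma\ge3$, the gain $\Xi$ has a closed form. The profile $X$ has density proportional to $x^{-\gamma}$ for $x\ge x_0=(\gamma-2)/(\gamma-1)$. For $\mu\ge x_0$, the ratio in (3) is proportional to $\mu^{3-\gamma}$ and does not increase.

For $\mu=z^2\le x_0$, the ratio equals $4z(1-hz)^2/(h-z)$, where $h=\langle\sqrt X\rangle=2\sqrt{(\gamma-1)(\gamma-2)}/(2\gamma-3)$. Its derivative has the sign of $2z^2-3hz+1$. This quadratic is positive at $z=0$ and equals $(3-\gamma)/[(\gamma-1)(2\gamma-3)]\le0$ at $z=\sqrt{x_0}$. The maximum is therefore at its smaller root, and

$$\Xi=\frac{16}3\,\mu(1-\mu),\qquad\sqrt\mu=\frac{3\sqrt{(\gamma-1)(\gamma-2)}-\sqrt{\gamma(\gamma-3)}}{4\gamma-6}.\tag{29}$$

Thus $\Xi\approx1.04$ at $\gamma=5$, $\Xi\approx1.09$ at $\gamma=4$, and $\Xi=4/3$ at $\gamma=3$. At $\gamma=3$ the moment assumption fails, so only the upper bound is proved. It gives $R-1\le(4+o(1))/\sqrt{4\bar k/3}$, whereas $\beta=1$ cannot go below $(4-o(1))/\sqrt{\bar k/2}$.

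## VI. Conclusions

Equal input strength at all nodes does not by itself make a network maximally synchronizable. We have shown that redistributing the same input among the neighbors lowers both the eigenratio and the cost of every heterogeneous random network considered here, with no need for a leader. At large mean degree, the best reversible leaderless weights make the network as synchronizable as a Ramanujan network of degree $\Xi\bar k$. For scale-free networks with $2<\gamma<3$, they bring the eigenratio arbitrarily close to 1. The weights use a Perron vector, and Sec. II C shows that no rule based on the shape of a bounded neighborhood can replace it.

All results are asymptotic in $N$, and we make no claim about networks of a particular size. We have not determined the exact optimum at finite mean degree, the lower bound at $\gamma=3$, or whether $R_{\rm opt}<R_{\rm Ram}(\bar k)$ always holds for $3\le k_{\min}\le6$. Irreversible couplings, whose eigenvalues may be complex, are outside the class studied here.
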